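\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Kh}{\widetilde{Kh}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Colored Khovanov homology and knot Floer homology]
{On Colored Khovanov Homology, Arborescent Knots, and Knot Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset S^3$ be a knot. Khovanov's reduced $n$--colored homology of $K$ is at least as large as the knot Floer homology of the $n$--fold connected sum of $K$. We prove that the two agree in every color for two-bridge knots, for alternating Montesinos knots, and for alternating arborescent knots with nonzero weights: the colored homology of these knots is free of rank $\det(K)^n$. This fails for general alternating knots, whose $2$--colored homology can have rank greater than $\det(K)^{3-\epsilon}$. For two-bridge knots we also determine the bigrading, and we deduce that the grading conjecture of Grigsby and Wehrli is false.
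\end{abstract}
\maketitle

\section{Introduction}
Reduced Khovanov homology and knot Floer homology are now known to be closely tied to one another. Three facts summarize the comparison:
\begin{enumerate}
\item The dimension of the first is at least the dimension of the second \cite{Dow,Nahm}.
\item On alternating knots, both have rank equal to the determinant \cite{Lee,OS}.
\item On alternating knots, each is supported on a single diagonal \cite{Lee,OS}.
\end{enumerate}

Much less is known about Khovanov's categorification of the reduced colored Jones polynomials \cite{Kh}. Its connection with Floer homology was discovered by Grigsby and Wehrli:

\begin{theorem}\cite[Theorem 1.2]{GW}\label{thm:GW}
Over $\Z/2$, for each $n>1$, there is a spectral sequence from $\Kh_n(\overline K)$ to $\HFK(K\#K^r)$ if $n$ is even, and to the knot Floer homology of the lift of $K$ to its double branched cover if $n$ is odd.
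\end{theorem}

Here $\Kh_n$ is the reduced homology for the $(n+1)$--dimensional representation of $\mathfrak{sl}_2$, so $\Kh_1$ is ordinary reduced Khovanov homology. We write $\overline K$ for the mirror of $K$, $K^r$ for its reverse, and $\#^nK$ for the connected sum of $n$ copies of $K$. Coefficients lie in an arbitrary field $\F$ unless we say otherwise.

The size of the target in Theorem \ref{thm:GW} depends only on the parity of $n$, so it accounts for little of $\Kh_n$. The complex defining $\Kh_n$ comes from a cable with $n^2$ crossings for each crossing of $K$, which makes direct computation impractical. Our purpose is to compute these groups in all colors for a large class of knots, and to see how much of (1)--(3) survives coloring.

The class consists of the {\em twisted arborescent knots} of Definition \ref{def:class}, all of which are alternating. It contains the two-bridge knots, the alternating Montesinos knots, and every knot with an alternating arborescent diagram whose weighted tree has no zero weight. We prove:

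\begin{theorem}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}
\item For every knot, $\dim\Kh_n(K)\geq(\dim\Kh_1(K))^n$. Over $\Q$ and $\Z/2$, therefore,
\[\dim\Kh_n(K)\geq\dim\HFK(\#^nK).\]
\item If $K$ is twisted arborescent, then, as ungraded groups,
\[\Kh_n(K;\Z)\cong\Z^{\det(K)^n}\cong\HFK(\#^nK;\Z).\]
\item For every $\epsilon>0$ there is an alternating knot with $\dim\Kh_2(K)>\det(K)^{3-\epsilon}$.
\end{enumerate}
\end{theorem}

Part (1) follows quickly from Martin's annular version \cite{Mar} of the Batson--Seed spectral sequence \cite{BaS}. The main work is in part (2). Two consequences are immediate.

\begin{corollary}
\begin{enumerate}
\item If $K$ is twisted arborescent, the absolute values of the coefficients of its reduced $n$--colored Jones polynomial sum to at most $\det(K)^n$.
\item If $K$ is nontrivial, then $\dim\Kh_n(K)\geq3^n$, with equality exactly when $K$ is a trefoil.
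\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, take Euler characteristics. For the second, a nontrivial knot has $\dim\Kh_1\geq3$, with equality only for the trefoils \cite{KM,BSi}. Now apply parts (1) and (2) of Theorem \ref{thm:main}.
\end{proof}

For two-bridge knots, Proposition \ref{prop:formula} gives the full Poincar\'e polynomial in every color. This lets us test Conjecture 7.1 of \cite{GW}, which predicts that the spectral sequence of Theorem \ref{thm:GW} carries Khovanov's $\delta$--grading to the Maslov grading.

\begin{theorem}\label{thm:false}
For $n=2$ and $K$ twisted arborescent, the spectral sequence of Theorem \ref{thm:GW} collapses at $E^2$. Conjecture 7.1 of \cite{GW} fails, with $n=2$, for the twist knot with $m$ half twists whenever $m\geq11$.
\end{theorem}

Theorem \ref{thm:main}(2) is an $\mathfrak{sl}_2$ form of the {\em exponential growth property}, which Gukov--Sto\v si\'c \cite{GS} and Gorsky--Gukov--Sto\v si\'c \cite{GGS} conjectured for the colored HOMFLY homology of two-bridge and torus knots. In that setting, Wedrich \cite{Wed} proved a lower bound analogous to part (1) for exterior colors, and torus knots are treated in \cite{HM,Con}. At the level of polynomials, Sto\v si\'c and Wedrich \cite{SW} obtained quiver formulas for arborescent links by adding tangles.

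We do not determine all the knots for which equality holds. In particular, some alternating arborescent knots with zero weights escape our argument. Nor does Theorem \ref{thm:false} decide the genus bound that was deduced from the conjecture in \cite{GW}.

Let us describe the method. Given part (1), it suffices to decompose the cable of $K$ by exact triangles into $\det(K)^n$ pieces of rank one. Rozansky \cite{Roz} showed how to decompose a cabled crossing efficiently when turnbacks vanish on all four of its legs. We make turnbacks vanish on interior edges by inserting Hogancamp's finite versions of the Jones--Wenzl projector \cite{H1,H2}, which were used to compute torus link homology in \cite{EH,HM}. Each insertion multiplies the rank by exactly $2^{n-1}$. On the other hand, the inserted complex is built from $2^{n-1}$ braids. The key observation is that, if we insert it on just one of the two edges joining a pair of tangles, then each of these braids can be combed out to the boundary. The two factors of $2^{n-1}$ cancel, and the count is sharp.

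The sections are arranged as follows.

In Section \ref{sec:background}, we review the reduced colored homology and Hogancamp's complexes.

Section \ref{sec:split} proves the lower bound.

In Section \ref{sec:sums}, we bound the homology of a cabled sum of tangles.

In Section \ref{sec:floer}, we deduce Theorem \ref{thm:main}(2) and construct the examples in Theorem \ref{thm:main}(3).

Section \ref{sec:gradings} computes the bigrading for two-bridge knots and proves Theorem \ref{thm:false}.

\section{Khovanov homology background: Notation and standard constructions}\label{sec:background}
For a tangle diagram $D$ in a disk, $\br D$ denotes its unnormalized complex in Bar-Natan's category of dotted cobordisms \cite{BN}. We write $h$ and $q$ for the homological and quantum shifts, and put $w=hq$. Thus $\br D$ is the cone of a saddle map from the $0$--resolution of a crossing to $w$ times its $1$--resolution. The $0$--resolution of a positive crossing is the oriented one. If $D$ and $D'$ are isotopic oriented diagrams, and $D$ has $a$ more negative and $b$ more positive crossings than $D'$, then
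\begin{equation}\label{eq:shift}
\br D\simeq h^aq^{2a-b}\br{D'}.
\end{equation}

Suppose there are $n$ endpoints at the top and $n$ at the bottom. A {\em turnback} is an arc with both ends at the top or both at the bottom. After removing circles, every object is a sum of shifted crossingless matchings, and every morphism of degree zero between matchings is a multiple of an identity.

\begin{definition}\cite[Sec.~5]{Kh}, \cite[Sec.~5.2]{GW}
Consider the functor that sends the identity matching to $\F$, every other matching to $0$, and every morphism of nonzero degree between matchings to $0$. For a complex $C$, let $V(C)$ be the homology of its image, and put $V(D)=V(\br D)$. If $T^n$ is the $n$--cable of a long diagram $T$ of $K$, then $\Kh_n(K)=V(T^n)$, up to an overall shift.
\end{definition}

Stacking gives $V(CC')\cong V(C)\otimes V(C')$, and $V$ of a braid is one-dimensional. Hence the framing of the cable affects only the shift. Mirroring negates both gradings; the conventions of \cite{GW} differ from ours by a mirror.

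Let $J_i=\sigma_{i-1}^{-1}\cdots\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}\cdots\sigma_{i-1}^{-1}$ be the negative Jucys--Murphy braid, in which strand $i$ encircles strands $1,\dots,i-1$. These pure braids commute. Put
\[\pi_j=\prod_{i=1}^j(1+qw^{2i-1}).\]

\begin{proposition}[Hogancamp]\label{prop:Q}
There is a bounded complex $Q_n$ on $n$ strands such that:
\begin{enumerate}
\item composing $Q_n$ with a turnback, on either side, gives a contractible complex;
\item $Q_n$ is an iterated mapping cone of the $2^{n-1}$ complexes $(qw)^{|I|}\br{\prod_{i\in I}J_i}$, where $I\subset\{2,\dots,n\}$;
\item $V(Q_n)$ has Poincar\'e polynomial $\pi_n/\pi_1$, and so has dimension $2^{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_{n-1}$ be the categorified Jones--Wenzl projector on the first $n-1$ strands. Hogancamp \cite[Secs.~1.1 and 4]{H2} constructs a chain map from $P_{n-1}$ to a shift of $P_{n-1}\br{J_n}$ whose cone $C_n$ kills turnbacks on both sides. He works with Soergel bimodules over $\Z$, and the monoidal functor to Bar-Natan's category (\cite[Sec.~1.3]{H2}, \cite{BHPW}) transports the statement; compare \cite{H1}. His $q$ is our $q^{-1}$, and in our gradings the two terms of $C_n$ are $P_{n-1}$ and $qw\,P_{n-1}\br{J_n}$.

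Let $Q_1$ be a single strand and $Q_n=Q_{n-1}C_n$. Since $Q_{n-1}$ kills turnbacks, it absorbs $P_{n-1}$. So $Q_n$ is equivalent to a cone with terms $Q_{n-1}$ and $qw\,Q_{n-1}\br{J_n}$, which gives boundedness and (2). Expanding $Q_{n-1}$ into matchings exhibits $Q_n$ as an iterated cone of shifts of $C_n$, which gives (1). Finally, the two terms of $C_n$ contribute one generator each to $V(C_n)$, in degrees $1$ and $qw^{2n-1}$. Their quantum degrees differ, so both survive, and (3) follows.
\end{proof}

By (1), $Q_n$ absorbs braids on either side, up to a shift. Ignoring shifts, (2) therefore remains true if we multiply all the braids in it by fixed braids. In particular, we may number the strands from either side, and we may replace any of the $J_i$ by their inverses.

A {\em marked tangle} $T$ is a diagram with finitely many marks on its edges. Its cable $T^n$ is the complex obtained from the blackboard $n$--cable by inserting $Q_n$ at each mark. Sliding these complexes along a cable is standard (compare \cite{H1}), and we need it in the following form.

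\begin{lemma}\label{lem:slide}
Let $T$ be a tangle with $r$ marks, no closed components, and equally many ends at the top and bottom. Let $T_0$ be the same tangle without marks. Then
\[V(T^n)\cong V(Q_n)^{\otimes r}\otimes V(T_0^n).\]
\end{lemma}

\begin{proof}
It suffices to move a bounded complex $C$ past one transverse strand, at the cost of replacing it by a complex with the same $V$. We can then move the boxes one at a time to the top or bottom, where $V$ is multiplicative.

Let $\gamma$ be the braid carrying one extra strand over, or under, $n$ strands. Put $\Phi(C)=\br\gamma(C\sqcup1)\br{\gamma^{-1}}$, with normalized gradings. For a matching $D$, Reidemeister moves give $\Phi(D)\simeq1\sqcup D$. Cobordism maps are invariant up to sign \cite{BN}, and dots pass through crossings up to sign and homotopy \cite{BaS}. So these equivalences identify $\Phi(f)$ with $\pm1\sqcup f$ for each dotted cobordism $f$. The signs define an automorphism $\alpha$ of the cobordism category that fixes objects and degrees.

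Now apply homological perturbation to $\Phi(C)$, filtered by the homological degree of $C$. Each $1\sqcup D$ lies in a single homological degree, so no higher differentials appear. Thus $\Phi(C)\simeq1\sqcup\alpha(C)$, and $V(\alpha(C))\cong V(C)$.
\end{proof}

\section{Link splitting spectral sequence}\label{sec:split}
We use two facts about annular Khovanov homology, $AKh$.
\begin{enumerate}
\item If $\widehat T$ is the annular closure of a tangle $T$ with $n$ ends at the top and $n$ at the bottom, then $AKh(\widehat T)$ vanishes in annular gradings above $n$, and equals $V(T)$ in grading $n$ \cite{GW2}.
\item If the components of an annular link $L$ are divided into sublinks $L_0$ and $L_1$, there is a spectral sequence from $AKh(L)$ to $AKh(L_0)\otimes AKh(L_1)$ preserving the annular grading. This is \cite[Theorem 3.1]{Mar}, with weights $0$ and $1$.
\end{enumerate}

\begin{proposition}\label{prop:split}
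For all $m,n\geq1$, there is a spectral sequence from $\Kh_{m+n}(K)$ to $\Kh_m(K)\otimes\Kh_n(K)$.
\end{proposition}

\begin{proof}
The closure of $T^{m+n}$ is the union of the closures of $T^m$ and $T^n$. Apply (2) in annular grading $m+n$, and identify both ends using (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The first inequality follows by induction. For the second, use $\dim\Kh_1(K)\geq\dim\HFK(K)$, proved over $\Q$ in \cite{Dow} and over $\Z/2$ in \cite{Nahm}, together with the K\"unneth formula for $\HFK$.
\end{proof}

\section{Cabled tangles and tangle sums}\label{sec:sums}
We now consider tangles with four ends, labeled NW, NE, SE and SW. Let $[0]$ consist of two horizontal arcs, let $[\infty]$ consist of two vertical arcs, and let $X$ be the crossing whose overstrand joins NE to SW. We form $A+B$ by attaching $B$ to the right of $A$, and $A*B$ by attaching $B$ below $A$. Put
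\[R(A)=A+X,\qquad S(A)=A*X.\]
In an $n$--cable, each end becomes a {\em leg} of $n$ endpoints. We use the same notation for such four-legged diagrams, with $X^n$ in place of $X$. Gradings are ignored until Section \ref{sec:gradings}.

\subsection{Test functors}
\begin{definition}
A {\em test functor} $G$ assigns a finite-dimensional vector space to each bounded complex on the four-legged disk, functorially on the homotopy category. We require that it commute with shifts and send mapping cones to long exact sequences. We also require that it vanish on every crossingless diagram with a turnback on one of the legs NE, SE, SW, that is, an arc with both ends on that leg.

We write $D\sim D'$ if $\dim G(D)=\dim G(D')$ for every test functor $G$.
\end{definition}

Nothing is required at NW. Test functors vanish on any diagram in which a turnback can be isotoped out to one of the other three legs. It follows, by resolving one crossing at a time, that attaching a braid to any of these three legs does not change a diagram up to $\sim$.

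Let $U_k$ be the crossingless diagram with $k$ arcs NW--NE, $k$ arcs SW--SE, $n-k$ arcs NW--SW, and $n-k$ arcs NE--SE. Let $\omega\in\{0,\infty\}^n$ be a word with $k$ zeros. We obtain $U_\omega$ by attaching a braid to the NW leg of $U_k$, so that the $i$th endpoint from the left leads to NE if $\omega_i=0$, and to SW if $\omega_i=\infty$. In this braid, strands with the same label do not cross, and those labeled $0$ pass over those labeled $\infty$. Additional braiding among strands with the same label would make no difference up to $\sim$, since it slides out to NE or SW. Put $\mathrm{wt}_{a,b}(\omega)=a^{n-k}b^k$.

\begin{definition}\label{def:type}
A four-ended tangle $T$ with $r$ marks {\em has type $(a,b)$} if, for every $n$ and every test functor $G$,
\[\dim G(T^n)\leq2^{r(n-1)}\sum_{\omega\in\{0,\infty\}^n}\mathrm{wt}_{a,b}(\omega)\dim G(U_\omega).\]
\end{definition}

Clearly $[\infty]$ has type $(1,0)$ and $[0]$ has type $(0,1)$.

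\begin{lemma}\label{lem:switch}
Let $U'_\omega$ be $U_\omega$ with its crossings reversed. Using $U'_\omega$ in Definition \ref{def:type} gives an equivalent definition.
\end{lemma}

\begin{proof}
Let $\Delta$ be the half twist on the NW leg whose sign is opposite to that of the crossings in $U_\omega$. Then $G(\Delta\,\cdot)$ is again a test functor. Its value on $T^n$ has the same dimension as that of $G$, because $\Delta$ slides along the cable to a mark or to another leg. Moreover, $\Delta U_\omega\sim U'_{\omega^*}$, where $\omega^*$ is the reversed word: the two diagrams differ by a half twist on each family of equally labeled strands. The converse is the same.
\end{proof}

\subsection{Three lemmas}
The first lemma adapts Rozansky's expansion of a colored crossing \cite[Theorems 3.4, 3.5]{Roz} to the case of one free leg.

\begin{lemma}\label{lem:crossing}
For every test functor, $\dim G(X^m)\leq\sum_{\omega\in\{0,\infty\}^m}\dim G(U_\omega)$.
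\end{lemma}

\begin{proof}
Resolve the $m$ crossings on the leftmost strand leaving NW. If two consecutive crossings are resolved differently, there is a turnback on the cable joining NE to SW. It slides out to one of these legs, so $G$ vanishes. Two resolutions remain.

If all $m$ resolutions are vertical, then after removing a braid from SE we see $X^{m-1}$ with one vertical arc on each side. If all are horizontal, we see $X^{m-1}$ with one horizontal arc above it and one below. In this case the upper arc starts at the first endpoint of NW and passes over the other $m-1$ strands of that leg.

In both cases, the surroundings of $X^{m-1}$ define a test functor. Induction gives the diagrams $U_\omega$, up to $\sim$, with $\omega_1=\infty$ in the first case and $\omega_1=0$ in the second.
\end{proof}

For a word $\omega$ with $k$ zeros, let $W_\omega$ be obtained from $U_\omega$ by replacing its two vertical cables with $X^{n-k}$. Define $W_k$ from $U_k$ in the same way.

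\begin{lemma}\label{lem:half}
$S(U_\omega)\sim W_\omega$.
\end{lemma}

\begin{proof}
Attach a positive half twist to each of the two bottom legs. This turns $X^n$ into the half twist on all $2n$ strands, which is a rigid rotation. The $k$ nested arcs on the middle strands can be pulled down through it, leaving a half twist on the other $2(n-k)$ strands. That half twist is $X^{n-k}$ followed by a braid on each bottom leg.
\end{proof}

The last lemma recognizes diagrams that can be combed out.

\begin{lemma}\label{lem:comb}
Let $Z$ be a diagram without closed components whose endpoints lie on three legs $L_+,L_-,L_0$. Suppose there is a continuous function $z$ on its strands that is larger on the overstrand at each crossing. Suppose also that each strand is of one of the following kinds:
\begin{enumerate}
\item it runs from $L_-$ to $L_+$, with $z$ strictly increasing from negative to positive values;
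\item it starts on $L_0$ and has $z=0$ on an initial segment, after which it either runs to $L_+$ with $z$ strictly increasing, or runs to $L_-$ with $z$ strictly decreasing.
\end{enumerate}
Then $Z$ becomes isotopic to a crossingless diagram after a braid is attached to each leg.
\end{lemma}

\begin{proof}
Lift $Z$ to $D^2\times[-M,M]$, using $z$ as the height, with the endpoints of $L_\pm$ at height $\pm M$. After an isotopy of the boundary sphere, we may regard the two horizontal faces as the legs $L_\pm$. The initial segments in (2) are disjoint arcs in the disk $z=0$, attached to its boundary at $L_0$. Shrink them toward $L_0$ by a level-preserving isotopy.

The part of $Z$ with $z>0$ is a braid, and attaching its inverse at $L_+$ makes its strands vertical. Do the same at $L_-$. What remains consists of vertical segments of full length, together with vertical segments of half length next to $L_0$. A braid on $L_0$ separates the ascending half segments from the descending ones. The result has a crossingless projection.
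\end{proof}

\subsection{Adding tangles}
\begin{proposition}\label{prop:sum}
Let $A$ and $B$ be marked tangles of types $(a,b)$ and $(a',b')$.
\begin{enumerate}
\item With one more mark, on the lower edge joining the summands, $A+S(B)$ has type $\big(a(a'+b')+ba',\ b(a'+b')\big)$.
\item With one more mark, on the right-hand edge joining the summands, $A*R(B)$ has type $\big(a(a'+b'),\ b(a'+b')+ab'\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (1). Fix $n$ and a test functor $G$, and let $r$ be the total number of marks in $A$ and $B$.

{\flushleft\bf Step 1: Expanding the summands.}
The surroundings of $A^n$ define a test functor. Indeed, its SW leg is an outer leg, and its SE leg meets the new copy of $Q_n$. A turnback on its NE leg slides along a cable of $S(B)$ until it reaches a copy of $Q_n$ or one of the outer legs NE, SE. We may therefore replace $A^n$ by the diagrams $U_\omega$.

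The surroundings of $B^n$ then define a test functor as well, since its legs NE, SW and SE lead respectively to the outer legs NE and SE and to $Q_n$. Using Lemma \ref{lem:half}, we obtain
\begin{equation}\label{eq:expand}
\dim G\big((A+S(B))^n\big)\leq2^{r(n-1)}\sum_{\omega,\eta}\mathrm{wt}_{a,b}(\omega)\,\mathrm{wt}_{a',b'}(\eta)\dim G(E_{\omega,\eta}),
\end{equation}
where $E_{\omega,\eta}$ is $U_\omega+W_\eta$ with $Q_n$ on the lower connecting cable.

Fix $\omega$ and $\eta$, and let $k$ be the number of zeros in $\omega$. The upper connecting cable has $k$ {\em through strands}, which come from the outer NW leg. Its other $n-k$ strands are {\em returning strands}: the right-hand vertical arcs of $U_\omega$ join them to the lower cable. The word $\eta$ labels all $n$ of these strands. Those labeled $0$ continue to NE, and those labeled $\infty$ continue to SE. Let $j$ be the number of through strands labeled $\infty$.

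Let $E'_{\omega,\eta}$ be the following diagram. It has $X^j$ in the middle, $n-k$ vertical arcs on each side, and $k-j$ horizontal arcs at both the top and the bottom. Its NW leg carries a braid in three layers. The lowest layer joins the endpoints with $\omega_i=\infty$ to SW. The middle layer joins the endpoints of the through strands labeled $\infty$ to $X^j$. The highest layer joins the remaining endpoints to NE. We claim that
\begin{equation}\label{eq:claim}
\dim G(E_{\omega,\eta})\leq2^{n-1}\dim G(E'_{\omega,\eta}).
\end{equation}

{\flushleft\bf Step 2: Expanding $Q_n$.}
Number the strands at the left end of the lower cable $1,\dots,n$, starting from the bottom. Strands $1,\dots,k$ come from SW, and the others continue the returning strands. Call a strand {\em rising} if it is one of $k-j+1,\dots,k$, or if it continues a returning strand labeled $\infty$. Call it {\em falling} otherwise.

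The number of rising strands is the number of letters $\infty$ in $\eta$. This is also the number of positions, at the top of the lower cable, that $W_\eta$ joins to NE. Let $\beta$ be the braid that carries the rising strands over the falling ones into those positions, with no other crossings.

For $i>k$ with $i\geq2$, choose $\varepsilon_i=\pm1$ as follows. Reading $J_i^{\varepsilon_i}$ from left to right, strand $i$ should pass first under and then over the lower-numbered strands if it is rising, and first over and then under if it is falling. For $i\leq k$, put $\varepsilon_i=1$. By Proposition \ref{prop:Q} and the remark after it, $Q_n$ is an iterated cone of the $2^{n-1}$ braids
\[\Big(\prod_{i\in I}J_i^{\varepsilon_i}\Big)\beta,\qquad I\subset\{2,\dots,n\}.\]
Let $E_I$ be the diagram obtained by putting this braid in place of $Q_n$. To prove \eqref{eq:claim}, it suffices to show that $E_I\sim E'_{\omega,\eta}$ for every $I$. The factors with $i\leq k$ slide out to SW, so we may assume that they are absent.

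{\flushleft\bf Step 3: Combing.}
Leave the braid and the left-hand vertical arcs of $U_\omega$ fixed, and consider the rest of $E_I$. There, the through strands labeled $0$ pass over everything they meet, and the through strands labeled $\infty$ pass under everything they meet. Put these in a top and a bottom layer. The middle layer $Z$ consists of the $k$ strands from SW and the $n-k$ returning strands. We apply Lemma \ref{lem:comb} to $Z$, with $L_+=\mathrm{NE}$, $L_-=\mathrm{SE}$ and $L_0=\mathrm{SW}$.

Draw $\prod_{i\in I}J_i^{\varepsilon_i}$ in nested form. That is, for $i\in I$, strand $i$ makes a first passage across strands $1,\dots,i-1$, waits while the loops of smaller index take place, and then makes a second passage back. On this part of the diagram, define $z$ as follows:
\begin{itemize}
\item on strands $1,\dots,k$, put $z=0$;
\item on a rising strand $i>k$, let $z$ increase from $-i-\frac13$ to $i+\frac13$; if $i\in I$, keep it within $\frac13$ of $-i$ on the first passage, and within $\frac13$ of $i$ on the second;
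\item on a falling strand $i>k$, do the same with the signs reversed.
\end{itemize}
During a passage, strand $i$ has larger $|z|$ than every strand it crosses. By the choice of $\varepsilon_i$, the function $z$ is larger on the overstrand.

To the right of this part, let $z$ increase along the rising strands, which end at NE, and decrease along the falling strands, which end at SE. To the left, follow the returning strands backward, keeping $z$ monotone. The rising ones have $z<0$ there, and they lead back to SE because they are labeled $\infty$. The falling ones have $z>0$ and lead back to NE.

There are three further kinds of crossing in $Z$. In $\beta$, rising strands pass over falling ones. In the braid of $W_\eta$, returning strands labeled $0$ pass over returning strands labeled $\infty$. In the cabled crossing of $W_\eta$, rising strands on their way to NE pass over returning strands labeled $\infty$. In each case, a point with $z>0$ lies over a point with $z<0$. So Lemma \ref{lem:comb} applies.

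Up to braids on its legs, $Z$ is therefore crossingless, with $k-j$ arcs SW--SE, $j$ arcs SW--NE, and $n-k$ arcs NE--SE. Further braids at NE and SE let us place the endpoints of the top and bottom layers as we please. We place them so that the $j$ arcs of the bottom layer pass under only the $j$ arcs SW--NE of $Z$, and so that the top layer does not cross $Z$. The result is $E'_{\omega,\eta}$, which proves \eqref{eq:claim}.

{\flushleft\bf Step 4: Counting.}
Apply Lemma \ref{lem:crossing} to the copy of $X^j$ in $E'_{\omega,\eta}$. In each of the $2^j$ resulting diagrams, the strands from NW to NE lie above those from NW to SW. So each is $\sim U_\theta$ for some word $\theta$. If $\omega_i=\infty$, then $\theta_i=\infty$. If $\omega_i=0$ and the corresponding through strand is labeled $0$, then $\theta_i=0$. In the other $j$ positions, $\theta_i$ takes both values independently.

Now sum the weights in \eqref{eq:expand}. The labels of the returning strands do not affect $\theta$, and summing over them gives a factor $a'+b'$ for each letter $\infty$ of $\omega$. Thus each letter $\infty$ of $\theta$ receives total weight $a(a'+b')+ba'$, and each letter $0$ receives $bb'+ba'$. The factor $2^{n-1}$ in \eqref{eq:claim} accounts for the new mark. This proves (1).

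For (2), reflect the page in its NW--SE diagonal, keeping overstrands on top. This fixes $X$ and exchanges $+$ with $*$, $R$ with $S$, and the labels $0$ and $\infty$. It also exchanges the diagrams $U_\omega$ with the diagrams $U'_\omega$. The argument above used only isotopies, the exact triangle, and the ungraded properties of $Q_n$, so it applies equally to the reflected pictures. Lemma \ref{lem:switch} completes the proof.
\end{proof}

\section{Relationship to knot Floer homology}\label{sec:floer}
\subsection{Twisted arborescent knots}
\begin{definition}\label{def:class}
Let $\cT$ be the smallest family of diagrams that contains $[0]$ and $[\infty]$, and contains $A+S(B)$ and $A*R(B)$ whenever it contains $A$ and $B$. The {\em closure} of a tangle joins NW to SW and NE to SE. A knot is {\em twisted arborescent} if it, or its mirror, is the closure of $S(B)$ for some $B\in\cT$.
\end{definition}

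Every crossing in these diagrams is a copy of $X$, so they are alternating. Since $S([\infty])=R([0])=X$, the family $\cT$ is closed under $R$ and $S$. On the sphere, the closure of $S(B)$ is the alternating diagram obtained from $B$ by placing one crossing in the complementary disk.

\begin{example}
The positive rational tangles are obtained from $[0]$ and $[\infty]$ by applying $R$ and $S$. Hence they lie in $\cT$, and two-bridge knots are twisted arborescent.
\end{example}

\begin{example}
A positive rational tangle other than $[\infty]$ has the form $R^j([0])$ or $R^j(S(B))$, so adding it on the right preserves $\cT$. Up to a mirror, an alternating Montesinos knot is formed from a sum $A$ of such tangles and one further rational tangle in the complementary disk. The latter can be drawn as successive twists of the ends NE, SE and of the ends SW, SE of $A$, finishing with a single crossing. So alternating Montesinos knots are twisted arborescent.
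\end{example}

\begin{example}
Consider an alternating arborescent diagram whose weighted planar tree has no zero weight, and choose a root. After flypes, and possibly a mirror, the tangles at successive levels of the tree have the forms
\[S^j(B_1*\dots*B_r)\quad\text{and}\quad R^j(B_1+\dots+B_r),\qquad j\geq1,\]
with each $B_i$ of the opposite form. By induction they lie in $\cT$, so the knot is twisted arborescent.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For $T\in\cT$, let $a(T)$ and $b(T)$ count the complete resolutions of $T$ that equal $[\infty]$ and $[0]$, respectively, with no circles. These numbers obey the recursions in Proposition \ref{prop:sum}. By induction, $T$ has a marking of type $(a(T),b(T))$.

Let $K$ be the closure of $S(B)$, and put $T=[\infty]+S(B)$. This is a long diagram of $K$, with a trivial vertical strand to its left. Thus $b(T)=0$, while $a(T)$ is the number of one-circle resolutions of an alternating diagram of $K$, which is $\det(K)$.

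The functor $V$, on $2n$ vertical strands, is a test functor, and $V(U_0)$ is one-dimensional. If $T$ has $r$ marks, Lemma \ref{lem:slide} gives
\[2^{r(n-1)}\dim\Kh_n(K)=\dim V(T^n)\leq2^{r(n-1)}\det(K)^n.\]
Conversely, $\dim\Kh_n(K)\geq(\dim\Kh_1(K))^n\geq\det(K)^n$ by part (1). So the dimension is $\det(K)^n$ over every field, and the integral homology is free of that rank. The knot $\#^nK$ is alternating with determinant $\det(K)^n$, so its knot Floer homology is free of the same rank \cite{OS}.
\end{proof}

\subsection{Alternating knots with larger homology}
Here the Euler characteristic suffices. We use the recoupling theory of \cite{KL}, with Kauffman variable $A$ and loop value $d=-A^2-A^{-2}$. The loop, the theta graph and the tetrahedron, with all edges colored $2$, have the values
\[\Delta=d^2-1,\qquad\Theta=\Delta\,\frac{d^2-2}{d},\qquad\mathrm{Tet}=\Theta\,\frac{d^2-3}{d}.\]
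Two parallel $2$--colored strands expand as a sum of fusions through an edge colored $c\in\{0,2,4\}$. The coefficient for $c=2$ is $\Delta/\Theta$. Up to $A\leftrightarrow A^{-1}$, a half twist multiplies the term $c$ by $\pm A^{4\mu(c)}$, where $\mu(0)=2$, $\mu(2)=1$ and $\mu(4)=-1$.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Start with a triangle in $S^2$, and repeatedly add a vertex inside a face, joined to its three corners. Let $\Gamma$ be such a triangulation with $v$ vertices, and number its edges $e=1,\dots,3v-6$. Fix a spanning tree $t_0$. For $N\geq1$, put
\[a_e=\begin{cases}2N4^e+1&\text{if }e\in t_0,\\ 2N4^e&\text{otherwise.}\end{cases}\]
Replace each edge $e$ by $a_e$ parallel edges, and let $K_N$ be the alternating link with the resulting Tait graph. Its determinant is $\sum_t\prod_{e\in t}a_e$, summed over the spanning trees of $\Gamma$. Only $t_0$ contributes an odd term, so $K_N$ is a knot. Also,
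\begin{equation}\label{eq:det}
\det(K_N)=O(N^{v-1}).
\end{equation}

Fuse the two strands in each twist region. Up to a signed monomial, the reduced $2$--colored Jones polynomial of $K_N$ becomes
\[\sum_cR_c(A)\,A^{8NL_c},\qquad L_c=\sum_e4^e\mu(c_e).\]
The sum is over colorings $c$ of the edges of $\Gamma$ by $0,2,4$, and the rational functions $R_c$ do not depend on $N$. The values of $\mu$ are distinct modulo $4$, so the integers $L_c$ are pairwise distinct.

Consider the coloring with every $c_e=2$. Its trivalent network is dual to the triangulation obtained by adding a vertex in each of the $2v-4$ faces of $\Gamma$. The network thus arises from a theta graph by replacing a vertex with a triangle $3v-7$ times, and each replacement multiplies its value by $\mathrm{Tet}/\Theta$. Up to a signed monomial,
\[R_c=\Big(\frac d{d^2-2}\Big)^{3v-6}\cdot\frac{d^2-2}d\cdot\Big(\frac{d^2-3}d\Big)^{3v-7}=\Big(\frac{d^2-3}{d^2-2}\Big)^{3v-7}.\]
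Since $d^2-2=A^4+A^{-4}$, this function has a pole of order $3v-7$ at $\zeta=e^{\pi i/8}$.

Let $p\geq3v-7$ be the largest pole order at $\zeta$ among all the $R_c$. Take $N$ even and set $A=\zeta e^{is/N}$, for a fixed real $s\neq0$. The sum above equals
\[(N/s)^p\sum_c\rho_c\,e^{8isL_c}+O(N^{p-1}),\]
where the constants $\rho_c$ are not all zero. The $L_c$ are distinct, so we can choose $s$ to make the leading coefficient nonzero. Since $|A|=1$, the dimension of $\Kh_2(K_N)$ is at least the absolute value of this number. Hence
\[\dim\Kh_2(K_N)\geq CN^{3v-7}\]
for some $C>0$ and all large even $N$. Compare this with \eqref{eq:det}, choosing $v$ so that $(3v-7)/(v-1)>3-\epsilon$.
\end{proof}

\section{Relationship with Khovanov's gradings}\label{sec:gradings}
Because the count in Theorem \ref{thm:main}(2) is sharp, we can recover the bigrading by keeping track of shifts. We do this for two-bridge knots. Let $\qb mj$ denote the Gaussian binomial coefficient in $w^2$, so that
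\begin{equation}\label{eq:binom}
\prod_{i=1}^m(1+xw^{2i-1})=\sum_jx^jw^{j^2}\qb mj.
\end{equation}
On the free $\Z[h^{\pm1},q^{\pm1}]$--module with basis $u_0,\dots,u_n$, define
\[Su_k=q^kw^{k(2n-k)}\sum_{j=0}^{n-k}w^{j^2}\qb{n-k}j\,u_{k+j},\qquad
Ru_k=q^{k-n}\sum_{j=0}^kw^{j^2}\qb kj\,u_j.\]

\begin{proposition}\label{prop:formula}
Let $B$ be obtained from $[\infty]$ (resp., $[0]$) by a word in $R$ and $S$, and suppose that the closure $K$ of $S(B)$ is a knot. Let $\sum c_ku_k$ be the result of applying the same word to $u_0$ (resp., $u_n$). Up to an overall monomial, the Poincar\'e polynomial of $\Kh_n(K)$ is
\[\mathcal P_n=\sum_{k=0}^nc_k\,q^{2k-n}\,w^{k(2n-k)}\,\frac{\pi_k\,\pi_{n-k}}{\pi_n}.\]
\end{proposition}

\begin{proof}
Let $G(C)=V(U_0+C)$, with $Q_n$ on the lower connecting cable. This functor kills turnbacks on all four legs, and so do its compositions with words in $R$ and $S$. For such functors, a positive braid crossing on a leg contributes no shift, and a negative one contributes $w$. We now revisit Section \ref{sec:sums}.

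In Lemma \ref{lem:crossing}, the vertical term has no shift. The horizontal term has shift $w^m$ from the resolutions, and $w^{m-1}$ from the braid on NW. By \eqref{eq:binom}, the expansion of $X^m$ contains $U_j$ with multiplicity $w^{j^2}\qb mj$.

In Lemma \ref{lem:half}, orient the vertical strands downward and the $k$ nested arcs in parallel. The isotopy removes $k(2n-k)$ negative crossings and $k(2n-k)-k$ positive ones. By \eqref{eq:shift}, $S(U_k)$ is replaced by $q^kw^{k(2n-k)}W_k$. This gives the operator $S$.

For $R$, turn the picture by a right angle and use negative half twists. Attaching them to two legs contributes $w^{n(n-1)}$. The isotopy removes $n^2-k^2$ positive crossings and $n^2-k^2-(n-k)$ negative ones, and the two remaining half twists contribute $w^{k(k-1)}$. The net shift is $q^{k-n}$, and what remains is $X^k$ with $n-k$ vertical arcs on each side. This gives the operator $R$.

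It remains to bound $G(W_k)$. In the notation of Proposition \ref{prop:sum}, every strand is now returning. The first $k$ are falling, and any braiding among them slides out to SE. The other $n-k$ are rising and have $\varepsilon_i=1$. By Step 3, each braid in Proposition \ref{prop:Q}(2) therefore produces a diagram isotopic to a braid.

Orient such a diagram from top to bottom. By \eqref{eq:shift}, its generator has degree $w^{n_-}q^{-s}$, where $n_-$ is the number of negative crossings and $s$ is the signed count of self-crossings. Here $s=n-k$. The falling and rising strands traverse $Q_n$ in opposite directions, so $J_i$ has $2(i-1)$ negative crossings if $i\leq k$, and $2(i-k-1)$ if $i>k$. Summing over $I$, with the factors $(qw)^{|I|}$, bounds the Poincar\'e polynomial of $G(W_k)$ by $q^{k-n}\pi_k\pi_{n-k}/\pi_1$.

By Lemma \ref{lem:slide}, the Poincar\'e polynomial $\mathcal P$ of $\Kh_n(K)$ satisfies, coefficient by coefficient,
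\begin{equation}\label{eq:graded}
\frac{\pi_n}{\pi_1}\,\mathcal P\leq\sum_kc_k\,q^{2k-n}w^{k(2n-k)}\,\frac{\pi_k\pi_{n-k}}{\pi_1}.
\end{equation}
At $h=q=1$, identify $u_k$ with $x^{n-k}y^k$. Then $S$ substitutes $x+y$ for $x$, and $R$ substitutes $x+y$ for $y$. So $\sum c_k=(a(B)+b(B))^n=\det(K)^n$. Both sides of \eqref{eq:graded} thus evaluate to $2^{n-1}\det(K)^n$, and the inequality is an equality.
\end{proof}

\begin{example}
For the trefoil, $B=S^2([\infty])$, and
\[\mathcal P_2=q^{-2}+w^4(1+w^2)(1+qw)+q^2w^8(1+qw+qw^3+q^2w^4).\]
\end{example}

Following \cite{GW}, give $h^iq^j$ the $\delta$--grading $j/2-i$. Conjecture 7.1 of \cite{GW} concerns the spectral sequence from $V(T)$ to the sutured Floer homology of the double cover branched along $T$. It asserts that there is a $\Q$--valued grading on the Floer generators with two properties. It agrees with the relative Maslov grading on pairs of generators joined by a Whitney disk, and it induces the $\delta$--grading on $E^\infty$.

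\begin{proof}[Proof of Theorem \ref{thm:false}]
By Theorem \ref{thm:main}(2), the $E^2$ and $E^\infty$ terms for $n=2$ both have dimension $\det(K)^2$. So the spectral sequence collapses.

Now let $K$ be the twist knot with $m$ half twists, which corresponds to $B=SR^m([0])$. The sutured manifold in question is the exterior of $K\#K^r$ with two meridional sutures \cite[Sec.~6]{GW}. Its Floer homology is $\HFK(K\#K^r)$, and its relative Spin$^c$ structures correspond to Alexander gradings. Since $K\#K^r$ is alternating of genus two, this homology occupies five Alexander gradings, each in a single Maslov grading \cite{OS}. The conjecture would therefore confine $\Kh_2(K)$ to at most five $\delta$--gradings.

For $n=2$, we have $Ru_0=q^{-2}u_0$, while $Ru_2$ contains $u_0+w^4u_2$ and $Su_0$ contains $u_0$. Hence $c_0$ contains the monomials
\[w^{4i}q^{-2(m-1-i)},\qquad0\leq i<m,\]
which have $m$ distinct $\delta$--gradings. Equality holds in \eqref{eq:graded}, so $(1+qw^3)\mathcal P_2$ occupies at least $m$ different $\delta$--gradings. Thus $\Kh_2(K)$ occupies at least $m/2$ of them, which is more than five when $m\geq11$.
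\end{proof}

\end{document}
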